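\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lax}{\mathbb{L}\mathbf{ax}}
\newcommand{\Mod}{\mathbb{M}\mathbf{od}}
\newcommand{\Span}{\mathbb{S}\mathbf{pan}}
\newcommand{\Dist}{\mathbb{D}\mathbf{ist}}
\newcommand{\VDbl}{\mathbf{VDblCat}}
\newcommand{\NVDbl}{\mathbf{NVDblCat}}
\newcommand{\lto}{\nrightarrow}
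\newcommand{\sk}{\operatorname{sk}}

\title[Lax functors beyond exponentiability]{Virtual double categories of lax functors \\ beyond exponentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arkor showed that Par\'e's virtual double category $\Lax(\A,\X)$ of lax functors is isomorphic to $\Mod(\X^\A)$. This gives it a universal property, and extends it to every exponentiable virtual double category $\A$. We determine exactly for which $\A$ an object with this universal property exists for all $\X$. The condition is that the cells of $\A$ decompose essentially uniquely, in a sense that permits the insertion of nullary cells. It is strictly weaker than exponentiability, though the two agree when $\A$ admits restrictions. As a consequence, we classify the exponentiable normal virtual double categories. Finally, we construct a universal substitute for $\Lax(\A,-)$ for arbitrary $\A$, and obtain a closed skew-monoidal structure on the category of all virtual double categories.
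\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lax functors between pseudo double categories are related by transformations, modules, and multimodulations, which Par\'e~\cite{Par11} organised into a virtual double category $\Lax(\A,\X)$. Arkor~\cite[Theorem~6.2]{Ark25} explained where this structure comes from. A pseudo double category $\A$ is exponentiable among virtual double categories, and $\Lax(\A,\X)$ is the virtual double category $\Mod(\X^\A)$ of loose monads and modules in the exponential. Since $\Mod$ is right adjoint to the functor $(-)'$ that forgets a choice of loose identities, there is a natural isomorphism
\begin{equation}\label{UP}
\NVDbl(\W,\Lax(\A,\X))\cong\VDbl(\W'\times\A,\X),
\end{equation}
where $\W$ ranges over normal virtual double categories.

The object $\Mod(\X^\A)$ satisfies \eqref{UP} for every exponentiable $\A$, and these $\A$ are now known. Thompson and Carlson~\cite{TC26} proved Arkor's conjecture that they are the \emph{malleable} ones, whose cells decompose in every prescribed shape, uniquely up to unary cells. Blom, Loubaton, and Ruit~\cite{BLR26} proved an $\infty$-categorical counterpart. These criteria descend from Conduch\'e's for functors~\cite{Con72} and Pisani's for multicategories~\cite{Pis14}.

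However, \eqref{UP} does not mention an exponential. We take it as the definition of $\Lax(\A,\X)$, and ask for which $\A$ the definition can be met.

\subsection*{The range of the universal property}

The two obvious guesses are that $\Lax(\A,-)$ always exists, and that it exists only when $\A$ is exponentiable. Both are wrong. Each path $a$ of loose morphisms in $\A$ determines a $\Span$-valued module $h_a$, whose elements are the cells with source $a$. We call $\A$ \emph{pliable} if, whenever $a$ is a concatenation $a_1\cdots a_m$, composition of cells exhibits $h_a$ as the tensor product of modules $h_{a_1}\otimes\cdots\otimes h_{a_m}$. This is an elementary condition on $\A$, spelt out in Section~\ref{sec:pliable}. It differs from malleability in allowing extra nullary cells to be inserted, both to build decompositions and to compare them.

\begin{theorem*}[Theorem~\ref{main}]
For a small virtual double category $\A$, the following are equivalent.
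\begin{enumerate}
\item $\Lax(\A,\X)$ exists for every $\X$.
\item $\Lax(\A,\Span)$ exists.
\item $\A$ is pliable.
\end{enumerate}
In this case $\Lax(\A,\X)$ consists of functors, transformations, modules, and multimodulations. It is isomorphic to $\Mod(\X^\A)$ whenever $\X^\A$ exists.
\end{theorem*}

Exponentiable virtual double categories are thus pliable. The converse holds in the presence of restrictions, so that the previously known range is optimal for virtual equipments (Proposition~\ref{restrictions}). It fails in general: in Example~\ref{separating}, $\Lax(\A,\Span)$ exists although $\Span^\A$ does not.

\subsection*{Exponentiable normal virtual double categories}

Thompson and Carlson leave the classification of exponentiable \emph{normal} virtual double categories to future work~\cite[\S1]{TC26}. We show that they are precisely the pliable ones (Theorem~\ref{normal}). For these, Arkor's formula survives with $\Mod$ moved inside the exponential: we have $\Lax(\A',\X)\cong\Mod(\X)^\A$, where the exponential is taken in $\NVDbl$.

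\subsection*{Arbitrary domains}

When $\A$ is not pliable, the functor $(-)'\times\A$ has no right adjoint, but it has a universal approximation that does. We obtain a normal virtual double category $[\A,\X]$ for all $\A$ and $\X$. Its objects, tight morphisms, and loose morphisms are still the functors, transformations, and modules, and it is $\Lax(\A,\X)$ when $\A$ is pliable (Theorem~\ref{universal}). In place of the partially closed skew-monoidal structure of \cite[\S6]{Ark25}, this yields one that is closed everywhere (Theorem~\ref{skew}).

\subsection{Outline of paper}

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:modules}, we describe modules and multimodulations over an arbitrary virtual double category, and in Section~\ref{sec:pliable} we define pliability. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:exp} compares pliability with exponentiability, and Section~\ref{sec:closed} treats arbitrary domains.

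\section{Virtual double categories and rows}\label{sec:background}

Our terminology is that of \cite[\S2]{Ark25}, except that we write chains of loose morphisms from left to right. Fix two universes. Then $\VDbl$ consists of the virtual double categories in the larger one; in particular it contains $\Span$, which is built from small sets. Until Section~\ref{sec:closed}, $\A$ is small. This is harmless, as the universes may be enlarged.

\subsection{Paths and rows}

A \emph{path} is a finite chain of loose morphisms, and $\varnothing_x$ is the empty path at $x$. The two tight morphisms framing a cell are its \emph{sides}. A \emph{row} $\chi\colon a\to t$ is a sequence of cells whose targets are the entries of $t$, whose sources concatenate to $a$, and in which adjacent cells share a side. If $t$ is empty, then $a$ must be empty, and a row is a tight morphism, which serves as both of its sides. A row is \emph{nullary} if its source is empty. Each entry of $a$ lies over an entry of $t$, and the resulting monotone map is the \emph{shape} of $\chi$.

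We write $(\chi,\chi')$ for the juxtaposition of rows, and $\psi\chi$ for $\chi$ followed by $\psi$. With these operations, paths and rows form the free strict double category of \cite{DPP06}. We use its interchange law without comment.

Let $\Phi\colon F\Rightarrow G$ be a transformation. For a row $\chi\colon a\to t$, we write $\Phi(\chi)\colon F(a)\to G(t)$ for the diagonal of the naturality square. This includes the case of tight morphisms. We have $(\Theta\Phi)(\psi\chi)=\Theta(\psi)\Phi(\chi)$.

\subsection{Normality}

A virtual double category is \emph{normal} if each object $x$ has a chosen loose identity $x(1,1)$, with opcartesian nullary cell $\iota_x$. The morphisms of $\NVDbl$ preserve these choices. We use the following facts, which are due to \cite{CS10,FL25,Ark25} and are collected in \cite[\S\S4--5]{Ark25}.
\begin{enumerate}
\item[(N1)] The forgetful functor $(-)'\colon\NVDbl\to\VDbl$ creates limits, and $\F\dashv(-)'\dashv\Mod$.
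\item[(N2)] $\F(\W)$ is obtained from $\W$ by adjoining a new loose morphism $w(1,1)$ for each object $w$. A cell with old target is a cell of $\W$, read after deleting the new entries from the source. A cell with new target has only new entries in its source and has equal sides, and there is one for each such frame.
\item[(N3)] Regard a category $\mathbf C$ as a virtual double category $\overline{\mathbf C}$ without loose morphisms. Then functors $\F(\overline{\mathbf C})'\times\A\to\X$ correspond to functors $\mathbf C\to\VDbl(\A,\X)$.
\end{enumerate}

\begin{definition}
We say that $\Lax(\A,\X)$ \emph{exists} if the set-valued functor $\W\mapsto\VDbl(\W'\times\A,\X)$ on $\NVDbl$ is representable. In this case $\Lax(\A,\X)$ denotes the representing object.
\end{definition}

By (N3), replacing $\W$ with $\F(\overline{\mathbf C})\times\W$ shows that \eqref{UP} is then an isomorphism of categories. We may therefore treat $\VDbl$ and $\NVDbl$ as ordinary categories.

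\section{Modules and multimodulations}\label{sec:modules}

Modules and multimodulations were introduced for bicategories in \cite{CKSW03} and for pseudo double categories in \cite{Par11}. They make sense over any $\A$, provided we record which inputs of a cell are assigned to modules.

\begin{definition}
A \emph{marked path} is a path with a chosen subset of its entries. A \emph{marked row} is a row between marked paths in which every marked entry lies over a marked entry. By the \emph{shape} of a marked row, we always mean the induced monotone map between the sets of marks. A marked row is \emph{straight} if its shape is a bijection.
\end{definition}

\begin{definition}
Let $F,G\colon\A\to\X$ be functors. A \emph{module} $M\colon F\lto G$ assigns to each $p\colon x\lto y$ a loose morphism $M(p)\colon Fx\lto Gy$. To each cell $\theta\colon(c,p,d)\to q$ with one marked input $p$ and sides $f,f'$, it assigns a cell
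\[M(\theta)\colon(F(c),M(p),G(d))\to M(q)\]
with sides $F(f),G(f')$. We require that
\[M(1_p)=1,\qquad M(\theta(\rho,\theta',\rho'))=M(\theta)(F(\rho),M(\theta'),G(\rho')),\]
where $\theta'$ has one marked input and $\rho,\rho'$ are unmarked rows.
\end{definition}

Let $\vec M$ be a chain of modules $M_i\colon F_{i-1}\lto F_i$ for $1\le i\le n$, where $n\ge0$. Given a path $a$ with $n$ marks, we obtain a path $\vec M(a)$ in $\X$ by applying $M_i$ to the $i$th marked entry, and $F_i$ to each unmarked entry preceded by exactly $i$ marks. A straight row $\gamma$ gives a row $\vec M(\gamma)$ in the same way.

\begin{definition}
Let $M\colon F\lto F'$ be a module, and let $\Phi\colon F_0\Rightarrow F$ and $\Phi'\colon F_n\Rightarrow F'$ be transformations. A \emph{multimodulation} $\xi\colon\vec M\to M$ with sides $\Phi,\Phi'$ assigns to each cell $\phi\colon a\to q$ with $n$ marked inputs and sides $f,f'$ a cell $\xi(\phi)\colon\vec M(a)\to M(q)$ with sides $\Phi(f),\Phi'(f')$, such that
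\begin{align}
\xi(\phi\gamma)&=\xi(\phi)\vec M(\gamma)&&\text{for straight rows $\gamma$,}\tag{M1}\\
\xi(\theta(\rho,\phi,\rho'))&=M(\theta)(\Phi(\rho),\xi(\phi),\Phi'(\rho'))&&\text{for unmarked rows $\rho,\rho'$.}\tag{M2}
\end{align}
The \emph{identity} $1_M$ is the multimodulation $\theta\mapsto M(\theta)$.
\end{definition}

Let $\Omega\colon\vec M\to\vec N$ be a row of multimodulations $\beta_1,\dots,\beta_m$, with successive sides $\Psi_0,\dots,\Psi_m$. (If $m=0$, it is just a transformation.) Let $\chi\colon a\to t$ be a marked row of the same shape. We define a row $\Omega(\chi)\colon\vec M(a)\to\vec N(t)$ by applying $\beta_j$ to the cell over the $j$th mark of $t$, and $\Psi_j$ to each cell over an unmarked entry preceded by exactly $j$ marks. Applying (M1) and (M2) cell by cell gives, for straight rows $\gamma$,
\begin{equation}\label{rows}
\Omega(\chi\gamma)=\Omega(\chi)\vec M(\gamma),\qquad\Omega(\gamma\chi)=\vec N(\gamma)\Omega(\chi).
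\end{equation}
Given also $\alpha\colon\vec N\to M$, we call a multimodulation $\xi\colon\vec M\to M$ a \emph{composite} of $\alpha$ and $\Omega$ if its sides are the composite sides and
\begin{equation}
\xi(\psi\chi)=\alpha(\psi)\,\Omega(\chi)\tag{C}
\end{equation}
for every marked row $\chi\colon a\to t$ with the shape of $\Omega$ and every cell $\psi\colon t\to q$.

For a virtual double category $\W$, write $\W\ltimes\A=\F(\W)'\times\A$.

\begin{lemma}\label{families}
To give a functor $\W\ltimes\A\to\X$ is to assign functors $\A\to\X$, transformations, modules, and multimodulations to the objects, tight morphisms, loose morphisms, and cells of $\W$, preserving frames, identities, and composition of tight morphisms, and sending composites of cells to composites in the sense of \textup{(C)}.
\end{lemma}

\begin{proof}
Call a loose morphism of $\W\ltimes\A$ marked if its first component belongs to $\W$. A path in $\W\ltimes\A$ is then a path in $\W$, of length $n$ say, together with a path in $\A$ having $n$ marks. By (N2), a row is a pair $(\Omega,\chi)$ of a row in $\W$ and a marked row in $\A$ of the same shape.

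By (N3), the unmarked part of a functor $G$ is the assignment on objects and tight morphisms. The remaining data are loose morphisms $G(w,p)$ and cells $G(\omega,\phi)$, for $w$ a loose morphism and $\omega$ a cell of $\W$. The remaining axioms are $G(1_w,1_p)=1$ and $G(\omega\Omega,\psi\chi)=G(\omega,\psi)G(\Omega,\chi)$, the second of which is (C). The first axiom, together with the instances of the second in which $\omega$ or $\Omega$ is an identity, says that $G(1_w,-)$ is a module and $G(\omega,-)$ is a multimodulation.
\end{proof}

The following standard adjoint lifting argument lets us work with $\W\ltimes\A$ throughout.

\begin{lemma}\label{lifting}
$\Lax(\A,\X)$ exists if and only if $\W\mapsto\VDbl(\W\ltimes\A,\X)$ is representable on $\VDbl$. In this case $\Lax(\A,\X)'$ is the representing object.
\end{lemma}

\begin{proof}
If $\Lax(\A,\X)$ exists, the claim follows from $\F\dashv(-)'$. Conversely, let $\LL$ be a representing object, and put $E(\W)=\VDbl(\W'\times\A,\X)$. For normal $\W$, the canonical fork $\F(\F(\W')')\rightrightarrows\F(\W')\to\W$ becomes a split coequaliser under $(-)'$, and hence under $(-)'\times\A$. Thus $E(\W)$ is naturally the equaliser of two maps between
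\[E(\F(\W'))\cong\NVDbl(\W,\Mod(\LL))\quad\text{and}\quad E(\F(\F(\W')'))\cong\NVDbl(\W,\Mod(\Mod(\LL)')).\]
Since $\NVDbl$ has equalisers, $E$ is representable.
\end{proof}

\section{Pliable virtual double categories}\label{sec:pliable}

Each object $x$ of $\A$ determines a functor $h_x\colon\A\to\Span$. It sends $z$ to the set of tight morphisms $x\to z$, and $q$ to the set of cells $\varnothing_x\to q$, spanned by their sides. Cells act by composition.

A module $R\colon h_x\lto h_y$ unwinds as follows. It consists of sets $R(q)$, each element of which has two \emph{sides}, namely tight morphisms from $x$ and $y$ to the two ends of $q$. Given a cell $\theta\colon(c,p,d)\to q$, nullary rows $\nu\colon\varnothing_x\to c$ and $\nu'\colon\varnothing_y\to d$, and $r\in R(p)$ with matching sides, there is an element $\theta[\nu,r,\nu']\in R(q)$. We call it a \emph{whiskering} of $r$. Its sides are those that a composite $\theta(\nu,r,\nu')$ would have, and
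\begin{gather}
1_p[g,r,g']=r,\tag{W1}\\
\theta\bigl[\rho\nu_1,\ \theta'[\nu_2,r,\nu_2'],\ \rho'\nu_1'\bigr]=(\theta(\rho,\theta',\rho'))\bigl[(\nu_1,\nu_2),\ r,\ (\nu_2',\nu_1')\bigr],\tag{W2}
\end{gather}
where $g,g'$ are the sides of $r$. A \emph{module map} is a family of functions preserving sides and whiskerings.

For a path $a$ from $x$ to $y$, let $h_a\colon h_x\lto h_y$ be the module for which $h_a(q)$ is the set of all cells $a\to q$, with whiskering given by composition.

\begin{definition}
A \emph{splitting} of $a$ is an expression $s=(a_1,\dots,a_m)$ of $a$ as a concatenation of possibly empty paths, its \emph{blocks}. We allow $m=0$ when $a$ is empty. A \emph{padded row of type $s$} is a row
\[\chi=(\nu_0,\chi_1,\nu_1,\dots,\chi_m,\nu_m)\colon a\to t\]
in which each $\chi_j$ is a cell with source $a_j$ and each $\nu_j$ is a nullary row. We mark the targets of the $\chi_j$. A \emph{decomposition of type $s$} is a pair $(\psi,\chi)$ of such a row and a cell $\psi\colon t\to q$. Its \emph{composite} is $\psi\chi$.
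\end{definition}

The padded rows with target $t$ are exactly the elements of the wide pullback of the chain of spans $(h_{a_1},\dots,h_{a_m})(t)$. Hence a multimodulation $(h_{a_1},\dots,h_{a_m})\to R$ with identity sides is a function $\mu$ sending each decomposition $(\psi,\chi)$ to an element of $R$ with the same target and sides as $\psi\chi$, such that
\begin{align}
\mu(\psi\gamma,\chi)&=\mu(\psi,\gamma\chi)&&\text{for straight rows $\gamma$,}\tag{B1}\\
\mu(\theta(\rho,\psi,\rho'),(\nu,\chi,\nu'))&=\theta[\rho\nu,\mu(\psi,\chi),\rho'\nu'].\tag{B2}
\end{align}
We call such a function \emph{balanced}. An example, with values in $h_a$, is $\kappa_s(\psi,\chi)=\psi\chi$.

There is a universal balanced function. Its codomain $h_{a_1}\otimes\cdots\otimes h_{a_m}$ consists of the formal iterated whiskerings of decompositions, modulo the congruence generated by (W1), (W2), (B1), and (B2). This module is small, and is universal among modules of any size.

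\begin{definition}
A splitting $s$ is \emph{exact} if the module map $h_{a_1}\otimes\cdots\otimes h_{a_m}\to h_a$ induced by $\kappa_s$ is invertible. Equivalently, every balanced function factors through $\kappa_s$ via a unique module map. We call $\A$ \emph{pliable} if every splitting of every path is exact.
\end{definition}

Concretely, $\A$ is pliable when the following hold for every splitting $s$ of every path $a$.
\begin{enumerate}
\item[(P1)] Every cell with source $a$ is obtained from the composite of a decomposition of type $s$ by finitely many whiskerings.
\item[(P2)] Any two such expressions for a cell are related by (W1), (W2), (B1), and (B2).
\end{enumerate}

Two kinds of splitting are always exact. The first case below is a Yoneda lemma for modules; compare the Yoneda lemmas of \cite{Par11,Ark25,TC26}.

\begin{lemma}\label{yoneda}
The splitting of a path $a$ into its individual entries is exact, and a balanced function $\mu$ of this type corresponds to the module map $\phi\mapsto\mu(\phi,1_a)$. The splitting of $a$ into a single block is also exact.
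\end{lemma}

\begin{proof}
In the first case, mark every entry of $a$. Every padded row is then straight, so $\mu(\psi,\chi)=\mu(\psi\chi,1_a)$ by (B1). The function $\mu(-,1_a)$ preserves whiskerings by (B2).

In the second case, every $\psi$ has one marked input and so is itself a straight row. Hence $\mu(\psi,\chi)=\mu(1,\psi\chi)$ by (B1). Moreover $\mu(1,\theta(\nu,\phi,\nu'))=\mu(\theta,(\nu,\phi,\nu'))=\theta[\nu,\mu(1,\phi),\nu']$ by (B2).

In both cases the factorisation is unique because $\kappa_s$ is surjective.
\end{proof}

\section{The virtual double category of lax functors}\label{sec:main}

We must show that multimodulations over a pliable $\A$ can be composed. The difficulty lies in (M2). A row $\rho$ standing beside a composite $\psi\chi$ need not factor compatibly with the sides of $\psi$ and $\chi$, so the axiom cannot be read off from (C). Our method is to first establish it for nullary rows only, which is enough to argue by induction on whiskerings.

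\subsection{Equivariance}

Fix a module $M\colon F\lto F'$ and transformations $\Phi,\Phi'$ with codomains $F,F'$. Let $t$ be a path, and let $g,g'$ be tight morphisms into its two ends. Consider a function $e$ sending each cell $\psi\colon t\to q$ to a cell of $\X$ with target $M(q)$. We call $e$ \emph{$(g,g')$-equivariant} if
\[e(\theta(\nu,\psi,\nu'))=M(\theta)\bigl(\Phi(\nu g),e(\psi),\Phi'(\nu'g')\bigr)\]
for every whiskering of every $\psi$, and simply \emph{equivariant} if $g$ and $g'$ are identities. By (M2), a multimodulation with sides $\Phi,\Phi'$ is equivariant on the cells with any given marked source.

\begin{lemma}\label{induction}
\leavevmode
\begin{enumerate}
\item If $\A$ is pliable, then two $(g,g')$-equivariant functions are equal as soon as they agree on the composites of decompositions of one type.
\item If $e$ is equivariant on cells with source $a$, and $\chi\colon a\to t$ has sides $g,g'$, then $\psi\mapsto e(\psi\chi)$ is $(g,g')$-equivariant.
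\item Suppose that $\Phi=\Theta\Psi$ and $\Phi'=\Theta'\Psi'$, that $e$ is equivariant with respect to $\Theta,\Theta'$, and that $\Xi$ is a row in $\X$ with sides $\Psi(g),\Psi'(g')$ that can be precomposed with the values of $e$. Then $\psi\mapsto e(\psi)\Xi$ is $(g,g')$-equivariant with respect to $\Phi,\Phi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the cells on which the functions agree are closed under whiskering, so (P1) applies. For (2), use $\theta(\nu,\psi,\nu')\chi=\theta(\nu g,\psi\chi,\nu'g')$. For (3), use $\Theta(\nu)\Psi(g)=\Phi(\nu g)$, and likewise on the right.
\end{proof}

Below, ``by induction'' refers to part (1). In each case, the equivariance of the two sides follows from parts (2) and (3).

\subsection{Composition of multimodulations}

\begin{proposition}\label{composition}
Let $\A$ be pliable. Every multimodulation $\alpha\colon\vec N\to M$ and row of multimodulations $\Omega\colon\vec M\to\vec N$ have a unique composite $\alpha\circ\Omega$.
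\end{proposition}

\begin{proof}
Let $\vec M$ and $\vec N$ have lengths $n$ and $m$, and let $\sigma$ be the shape of $\Omega$. Let $\alpha$ have sides $\Theta,\Theta'$, let $\Omega$ have outer sides $\Psi,\Psi'$, and put $\Phi=\Theta\Psi$ and $\Phi'=\Theta'\Psi'$.

If $m=0$, then $\Omega$ is a transformation $\Psi$, and (C) forces $\xi(\phi)=\alpha(\phi)\Psi(1_a)$ for $\phi\colon a\to q$. This satisfies (M1), (M2), and (C), by the axioms for $\alpha$ and the naturality of $\Psi$.

Suppose from now on that $m\ge1$. Call a splitting $(a_1,\dots,a_m)$ of a path with $n$ marks \emph{adapted} if the marks in $a_j$ are those in $\sigma^{-1}(j)$. Adapted splittings exist, and a padded row of adapted type is a marked row of shape $\sigma$. Uniqueness of the composite therefore follows by induction. We prove existence in five steps.

\smallskip\noindent\emph{Step 1: construction.}
Let $a$ be a path from $x$ to $y$ with $n$ marks. Define a module $R_a\colon h_x\lto h_y$ as follows. An element of $R_a(q)$ with sides $g,g'$ is a cell $\zeta\colon\vec M(a)\to M(q)$ with sides $\Phi(g),\Phi'(g')$, and
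\[\theta[\nu,\zeta,\nu']=M(\theta)(\Phi(\nu),\zeta,\Phi'(\nu')).\]
Axioms (W1) and (W2) follow from the module axioms for $M$. Module maps $h_a\to R_a$ are equivariant functions.

Let $s$ be an adapted splitting of $a$. The function $(\psi,\chi)\mapsto\alpha(\psi)\Omega(\chi)$ is balanced. Indeed, (M1) for $\alpha$ and \eqref{rows} give
\[\alpha(\psi\gamma)\Omega(\chi)=\alpha(\psi)\vec N(\gamma)\Omega(\chi)=\alpha(\psi)\Omega(\gamma\chi),\]
which is (B1). For any marked row $\chi$ of shape $\sigma$ and any unmarked rows $\tau,\tau'$, (M2) for $\alpha$ gives
\begin{equation}\label{beside}
\alpha(\theta(\rho,\psi,\rho'))\,\Omega(\tau,\chi,\tau')=M(\theta)\bigl(\Phi(\rho\tau),\alpha(\psi)\Omega(\chi),\Phi'(\rho'\tau')\bigr),
\end{equation}
of which (B2) is a special case. Since $s$ is exact, there is an equivariant function $\xi_s$ on the cells with source $a$ that satisfies (C) for padded rows of type $s$.

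\smallskip\noindent\emph{Step 2: arbitrary marked rows.}
Let $\chi\colon a\to t$ be a marked row of shape $\sigma$. Any splitting $(t_1,\dots,t_m)$ of $t$ with one mark in each block induces an adapted splitting $s$ of $a$, whose $j$th block is the part of $a$ lying over $t_j$. We claim that $\xi_s(\psi\chi)=\alpha(\psi)\Omega(\chi)$ for all $\psi\colon t\to q$.

By induction, we may assume that $\psi=\psi_1\gamma$, with $\gamma$ padded of type $(t_1,\dots,t_m)$. Then $\gamma$ is straight and $\gamma\chi$ is padded of type $s$, so
\[\xi_s(\psi_1\gamma\chi)=\alpha(\psi_1)\Omega(\gamma\chi)=\alpha(\psi_1)\vec N(\gamma)\Omega(\chi)=\alpha(\psi_1\gamma)\Omega(\chi).\]

\smallskip\noindent\emph{Step 3: independence of the splitting.}
Any two adapted splittings are connected by moves that pass one unmarked entry from a block to an adjacent block. (Move the cuts as far left as they will go, beginning with the first.) So suppose that
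\[s=(\dots,a_jp,\ a_{j+1},\dots),\qquad s'=(\dots,a_j,\ pa_{j+1},\dots),\]
with $p$ unmarked. Let $\chi\colon a\to t$ be padded of type $(\dots,a_j,p,a_{j+1},\dots)$, and erase the mark on the entry of $t$ beneath $p$. Then $\chi$ is a marked row of shape $\sigma$. Cutting $t$ just after that entry induces $s$, and cutting just before it induces $s'$. By Step~2, $\xi_s(\psi\chi)=\alpha(\psi)\Omega(\chi)=\xi_{s'}(\psi\chi)$. Hence $\xi_s=\xi_{s'}$ by induction.

We write $\xi$ for the common value. It is equivariant on the cells with any given marked source, and it satisfies (C) by Step~2.

\smallskip\noindent\emph{Step 4: axiom \textup{(M1)}.}
Fix a straight row $\gamma$. To prove $\xi(\phi\gamma)=\xi(\phi)\vec M(\gamma)$, we may assume by induction that $\phi=\psi\chi$, with $\chi$ of shape $\sigma$. Then, by (C) and \eqref{rows},
\[\xi(\psi\chi\gamma)=\alpha(\psi)\Omega(\chi\gamma)=\alpha(\psi)\Omega(\chi)\vec M(\gamma)=\xi(\psi\chi)\vec M(\gamma).\]

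\smallskip\noindent\emph{Step 5: axiom \textup{(M2)}.}
Let $b=cad$, where $a$ has $n$ marks and $c,d$ have none. Consider rows $\lambda=(\rho,\phi,\rho')$ formed from a cell $\phi\colon a\to p$ and rows $\rho\colon c\to c'$ and $\rho'\colon d\to d'$. For $\theta\colon(c',p,d')\to q$, put
\[H(\theta,\lambda)=M(\theta)(\Phi(\rho),\xi(\phi),\Phi'(\rho')),\]
where $M(\theta)$ is formed with $p$ as the only mark. We must show that $H(\theta,\lambda)=\xi(\theta\lambda)$.

If $\nu,\nu'$ are nullary, then the module axiom for $M$ and the equivariance of $\xi$ give
\begin{equation}\label{slide}
H\bigl(\theta(\gamma_1,\theta',\gamma_2),\,(\rho,\nu,\phi,\nu',\rho')\bigr)=H\bigl(\theta,\,(\gamma_1\rho,\ \theta'(\nu,\phi,\nu'),\ \gamma_2\rho')\bigr).
\end{equation}
The module axiom also gives
\[H\bigl(\theta_0(\rho_0,\theta,\rho_0'),(\nu,\lambda,\nu')\bigr)=M(\theta_0)\bigl(\Phi(\rho_0\nu),H(\theta,\lambda),\Phi'(\rho_0'\nu')\bigr).\]
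On decompositions of type $(c,a,d)$, these two equations are (B1) and (B2) for a function into $R_b$. Hence there is an equivariant function $e$ on the cells with source $b$ such that
\begin{equation}\label{eH}
e(\theta\lambda)=H(\theta,\lambda)
\end{equation}
whenever $\lambda$ is padded of type $(c,a,d)$.

In fact, \eqref{eH} holds for every $\lambda$. By induction on $\theta$, we may assume that $\theta=\theta_1\gamma$, with $\gamma$ padded of type $(c',p,d')$. Then $\gamma\lambda$ is padded of type $(c,a,d)$, and the middle cell of $\gamma$ is unary. So $e(\theta_1\gamma\lambda)=H(\theta_1,\gamma\lambda)=H(\theta_1\gamma,\lambda)$ by \eqref{slide}.

It remains to show that $e=\xi$ on the cells with source $b$. Choose an adapted splitting $(a_1,\dots,a_m)$ of $a$. By induction, it suffices to consider a cell $\psi_0\chi_0$ with $\chi_0$ padded of type $(c,a_1,\dots,a_m,d)$. Erase the first and last marks on the target of $\chi_0$, and write $\chi_0=(\tau,\chi,\tau')$, where $\tau\colon c\to c_0$ and $\tau'\colon d\to d_0$ are unmarked and $\chi\colon a\to t$ has shape $\sigma$.

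Now fix $\chi_0$. By a second induction, on $\psi_0$ and with the splitting $(c_0,t,d_0)$, we may assume that $\psi_0=\theta(\rho,\psi,\rho')$, where $\psi$ is a cell with source $t$. Using \eqref{eH}, (C), \eqref{beside}, and (C) in turn,
\begin{align*}
e(\psi_0\chi_0)&=M(\theta)\bigl(\Phi(\rho\tau),\xi(\psi\chi),\Phi'(\rho'\tau')\bigr)\\
&=M(\theta)\bigl(\Phi(\rho\tau),\alpha(\psi)\Omega(\chi),\Phi'(\rho'\tau')\bigr)=\alpha(\psi_0)\Omega(\chi_0)=\xi(\psi_0\chi_0).\qedhere
\end{align*}
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
For a small virtual double category $\A$, the following are equivalent.
\begin{enumerate}
\item $\Lax(\A,\X)$ exists for every virtual double category $\X$.
\item $\Lax(\A,\Span)$ exists.
\item $\A$ is pliable.
\end{enumerate}
In this case the objects, tight morphisms, loose morphisms, and cells of $\Lax(\A,\X)$ are the functors $\A\to\X$, transformations, modules, and multimodulations, and composition is determined by \textup{(C)}. Moreover, $\Lax(\A,\X)\cong\Mod(\X^\A)$ whenever $\X^\A$ exists.
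\end{theorem}

\begin{proof}
$(3)\Rightarrow(1)$. We show that the stated data, composed as in Proposition~\ref{composition}, form a virtual double category $\LL$. The unit laws follow from the uniqueness of composites, since (M1) and (M2) say that $\xi$ is a composite of itself with identities on either side.

For associativity, take composable $\alpha,\Omega,\Omega'$. If $\alpha$ is nullary, the claim is immediate from the formula for $m=0$. Otherwise, put $\zeta=\alpha\circ(\Omega\circ\Omega')$. By uniqueness, it suffices to show that
\[\zeta(\psi'\chi')=(\alpha\circ\Omega)(\psi')\,\Omega'(\chi')\]
for each marked row $\chi'$ with the shape of $\Omega'$. By induction on $\psi'$, we may assume that $\psi'=\psi\chi$, where $\chi$ has the shape of $\Omega$. Applying (C) cell by cell gives $(\Omega\circ\Omega')(\chi\chi')=\Omega(\chi)\Omega'(\chi')$. Thus both sides equal $\alpha(\psi)\Omega(\chi)\Omega'(\chi')$.

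By Lemma~\ref{families} and the uniqueness of composites, functors $\W\ltimes\A\to\X$ correspond naturally to functors $\W\to\LL$. So $\Lax(\A,\X)$ exists and $\Lax(\A,\X)'\cong\LL$, by Lemma~\ref{lifting}.

$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Put $\LL=\Lax(\A,\Span)'$, which represents $\W\mapsto\VDbl(\W\ltimes\A,\Span)$. Take $\W$ to be free on an object, a tight morphism, a loose morphism, or an $n$-ary cell. Lemma~\ref{families} then identifies the constituents of $\LL$ with functors, transformations, modules, and multimodulations. By naturality, the functors $\W\to\LL$ are exactly the assignments described in that lemma. Applying this to the identity of $\LL$ shows that composition in $\LL$ satisfies (C).

Next let $\W$ have the objects of $\A$, only identity tight morphisms, the paths of $\A$ as loose morphisms, and one cell $(a_1,\dots,a_m)\to a$ for each splitting of $a$. The assignment $x\mapsto h_x$, $a\mapsto h_a$, $s\mapsto\kappa_s$ satisfies (C), by associativity in $\A$. It is therefore a functor $\W\to\LL$. Write $\kappa_a$ for the cell associated to the splitting of $a$ into its entries. For $s=(a_1,\dots,a_m)$, we conclude that
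\begin{equation}\label{kappa}
\kappa_s\circ K=\kappa_a\quad\text{in $\LL$, where } K=(\kappa_{a_1},\dots,\kappa_{a_m}).
\end{equation}

Let $\mu$ be a balanced function of type $s$ into a small module $R$, viewed as a cell of $\LL$. By Lemma~\ref{yoneda}, $e(\phi)=(\mu\circ K)(\phi,1_a)$ defines a module map $h_a\to R$. Once every entry of $a$ is marked, a padded row $\chi$ of type $s$ has the shape of $K$, and $K(\chi)$ sends the element $1_a$ to $\chi$. So (C) gives $e(\psi\chi)=\mu(\psi,\chi)$.

Suppose that $e'$ is another module map with this property. It defines a unary cell $\theta\mapsto e'\circ h_a(\theta)$ of $\LL$. By (C), with $\psi$ an identity, composing with this cell amounts to applying the function $e'$. Thus $e'\circ\kappa_s=\mu$ in $\LL$, and so $e'\circ\kappa_a=\mu\circ K$ by \eqref{kappa}. Evaluating at $(\phi,1_a)$ gives $e'=e$. Hence $s$ is exact.

Finally, if $\X^\A$ exists, then $\Mod(\X^\A)$ satisfies \eqref{UP} by (N1).
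\end{proof}

In particular, when $\A$ is a pseudo double category, \cite[Theorem~6.2]{Ark25} identifies this construction with Par\'e's.

\section{Exponentiability revisited}\label{sec:exp}

\subsection{Exponentiable normal virtual double categories}

\begin{theorem}\label{normal}
For a small normal virtual double category $\A$, the following are equivalent.
\begin{enumerate}
\item $\A$ is exponentiable in $\NVDbl$.
\item The exponential $\Dist^\A$ exists in $\NVDbl$, where $\Dist=\Mod(\Span)$.
\item $\A'$ is pliable.
\end{enumerate}
In this case $\Lax(\A',\X)\cong\Mod(\X)^\A$ for every virtual double category $\X$.
\end{theorem}

\begin{proof}
By (N1), $\NVDbl(\W\times\A,\Mod(\X))\cong\VDbl(\W'\times\A',\X)$. So $\Mod(\X)^\A$ exists exactly when $\Lax(\A',\X)$ does, and the two then agree. With Theorem~\ref{main}, this gives $(1)\Rightarrow(2)\Rightarrow(3)$ and the final claim.

For $(3)\Rightarrow(1)$, we use the argument given for pseudo double categories in \cite[\S6]{Ark25}. Let $\W$ and $\X$ be normal. A functor $G\colon\W'\times\A'\to\X'$ is normal exactly when every $G(\iota_w,\iota_x)$ is the chosen opcartesian cell. This says that the functor $\A'\to\X'$ assigned to each object $w$ is normal. Hence the full sub-virtual double category of $\Lax(\A',\X')$ on the normal functors is the exponential $\X^\A$.
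\end{proof}

In the normal case, fewer splittings need to be checked.

\begin{proposition}\label{units}
Let $\A$ be normal. Deleting a chosen loose identity from a block, or deleting an empty block, does not affect whether a splitting is exact.
\end{proposition}

\begin{proof}
If $a^\circ$ is obtained from $a$ by deleting an entry $z(1,1)$, there is a row $(1,\iota_z,1)\colon a^\circ\to a$. Since $\iota_z$ is opcartesian, precomposing with this row gives an isomorphism $h_a\cong h_{a^\circ}$ and a bijection between the padded rows of the two types. These are compatible with (B1), (B2), and composition, which proves the first claim.

Now let the $j$th block of $s$ be empty, and let $s^-$ be obtained by deleting it. A balanced function $\mu^-$ of type $s^-$ gives one of type $s$, by ignoring the $j$th mark. This operation sends $\kappa_{s^-}$ to $\kappa_s$ and commutes with module maps, so it suffices to show that it is bijective.

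Let $(\psi,\chi)$ be a decomposition of type $s^-$, with $\chi\colon a\to t$. By the \emph{gap}, we mean the part of $t$ where the missing mark belongs. It consists of at least one vertex, and all its entries lie beneath nullary cells. Choose a vertex $v$ of the gap, and let $g$ be the side of $\chi$ at $v$. Insert $v(1,1)$ into $t$ at $v$, as the $j$th mark, and insert $\iota_vg$ into $\chi$ above it. Call the results $t^+$ and $\chi^+$. Let $\psi^+$ be the unique cell with $\psi^+(1,\iota_v,1)=\psi$. For $\mu$ balanced of type $s$, put $\mu^-(\psi,\chi)=\mu(\psi^+,\chi^+)$.

Suppose that $p$ is an entry of the gap and $v$ is one of its ends. The unitor of $p$ at $v$, flanked by identities, is a row $\gamma\colon t^+\to t$ with $\psi\gamma=\psi^+$ and $\gamma\chi^+=\chi$. It is straight if we take $p$ as the $j$th mark of $t$. By (B1), $\mu(\psi^+,\chi^+)$ is the value of $\mu$ at $(\psi,\chi)$ with $p$ marked. It follows both that $\mu^-$ is independent of $v$, and that $\mu$ is recovered from $\mu^-$ by ignoring the $j$th mark.

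To check (B1) for $\mu^-$, let $\gamma\colon t\to t_1$ be straight. Choose a vertex $v_1$ in the gap of $t_1$. The side of $\gamma$ at $v_1$ is a tight morphism $k\colon v\to v_1$, with $v$ in the gap of $t$. Inserting the identity cell $v(1,1)\to v_1(1,1)$ on $k$ gives a straight row $\gamma^+$ with $(\psi\gamma)^+=\psi^+\gamma^+$ and $(\gamma\chi)^+=\gamma^+\chi^+$, so (B1) for $\mu$ applies. To check (B2), choose $v$ in the source of the inner cell $\psi$ and apply (B2) for $\mu$.

Finally, any balanced $\mu^-$ satisfies $\mu^-(\psi^+,\chi^+)=\mu^-(\psi,\chi)$ when the new entry is left unmarked, by (B1) for the row $(1,\iota_v,1)$. The two operations are therefore mutually inverse.
\end{proof}

\begin{corollary}\label{binary}
A normal virtual double category is pliable if each of its cells has at most two inputs that are not chosen loose identities.
\end{corollary}

\begin{proof}
By Proposition~\ref{units}, we need only consider splittings with no loose identities and no empty blocks. If the path has length at least three, there are no cells with that source and no decompositions, so both modules are empty. Otherwise Lemma~\ref{yoneda} applies.
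\end{proof}

\begin{example}\label{ternary}
The bound in Corollary~\ref{binary} is sharp. Let $\A$ be the free normal virtual double category on a cell $(p_1,p_2,p_3)\to q$. No cell has source $p_1p_2$, so there are no decompositions of type $(p_1p_2,p_3)$, and (P1) fails. Thus $\Lax(\A',\Span)$ does not exist, and $\NVDbl$ is not cartesian closed.
\end{example}

\subsection{Relation to malleability}

Call a decomposition \emph{unpadded} if its row consists of the cells $\chi_1,\dots,\chi_m$ alone. Call two unpadded decompositions \emph{equivalent} if they are related by the equivalence relation generated by $(\psi\delta,\chi)\sim(\psi,\delta\chi)$, for $\delta$ a row of unary cells. Then $\A$ is \emph{malleable} if, for every cell and every splitting of its source, the cell is the composite of an unpadded decomposition of that type, unique up to equivalence.

We use two known results. A virtual double category $\A$ is exponentiable in $\VDbl$ if and only if it is malleable~\cite[\S\S4--5]{TC26}, and if and only if $\Span^\A$ exists~\cite[\S8]{Ark25}.

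\begin{proposition}\label{restrictions}
Every exponentiable virtual double category is pliable. A pliable virtual double category that admits restrictions is exponentiable.
\end{proposition}

\begin{proof}
If $\A$ is exponentiable, then $\Mod(\Span^\A)$ satisfies \eqref{UP}, so $\A$ is pliable by Theorem~\ref{main}.

Conversely, let $\A$ be pliable with restrictions, and fix a splitting $s$ of $a$. Call a row \emph{globular} if all its cells are. Let $D(q)$ be the set of unpadded decompositions $(\psi,\chi)$ of type $s$ with target $q$ and with $\chi$ globular, modulo $(\psi\delta,\chi)\sim(\psi,\delta\chi)$ for globular rows $\delta$ of unary cells. Write $[\psi,\chi]$ for an equivalence class. As $\chi$ is globular, whiskering $\psi$ makes $D$ a module, and composition is a module map $k\colon D\to h_a$.

Every padded row $\chi$ of type $s$ factors as $\pi\chi^\flat$, where $\chi^\flat$ is unpadded and globular, and $\pi$ is a padded row whose marked cells are unary. To see this, factor each $\chi_j$ through a cartesian cell and keep the $\nu_j$. For any other such factorisation $\chi=\pi_1\chi^\sharp$, cartesianness provides a globular row $\delta$ of unary cells with $\pi_1=\pi\delta$ and $\delta\chi^\sharp=\chi^\flat$. Hence
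\[\mu(\psi,\chi)=[\psi\pi,\chi^\flat]\]
may be computed from any such factorisation. The factorisations $\gamma\chi=(\gamma\pi)\chi^\flat$ and $(\nu,\chi,\nu')=(\nu,\pi,\nu')\chi^\flat$ now show that $\mu$ is balanced.

By pliability, there is a module map $e\colon h_a\to D$ with $e(\psi\chi)=\mu(\psi,\chi)$, and $ke=1$ by (P1). So every cell has an unpadded decomposition. If $(\psi,\chi)$ is unpadded, then $\pi$ is a row of unary cells, and $(\psi,\chi)$ is equivalent to the representative $(\psi\pi,\chi^\flat)$ of $e(\psi\chi)$. Unpadded decompositions with the same composite are therefore equivalent, and $\A$ is malleable.
\end{proof}

This applies to virtual equipments, and also to virtual bicategories and multicategories, whose tight morphisms are all identities. The following shows that the assumption of restrictions cannot be dropped.

\begin{example}\label{separating}
Let $\A$ have objects $0,1,2,*$. Besides the identities, it has tight morphisms $f\colon0\to*$ and $g,h\colon2\to*$. Its loose morphisms are $p\colon0\lto1$, $q\colon1\lto2$, and one $x(1,1)$ for each object $x$. Write $u=*(1,1)$. Each frame contains at most one cell, and it contains one exactly when deleting the entries $x(1,1)$ from its source leaves one of the following.
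\begin{itemize}
\item $p\to p$, $q\to q$, or $\varnothing_x\to x(1,1)$, with identity sides.
\item $\varnothing_0\to u$, with sides $(f,f)$.
\item $\varnothing_2\to u$, with sides $(g,g)$, $(g,h)$, or $(h,h)$.
\item $(p,q)\to u$, with sides $(f,g)$ or $(f,h)$.
\end{itemize}
These frames are closed under composition, and each $x(1,1)$ is a loose identity by construction. So $\A$ is a normal virtual double category, and it is pliable by Corollary~\ref{binary}.

Consider the cell $(p,q)\to u$ with sides $(f,h)$, and the splitting $(pq,\varnothing_2)$. In an unpadded decomposition, the middle path must be $(u,u)$. There are exactly two such decompositions, according to whether the side shared by $\chi_1$ and $\chi_2$ is $g$ or $h$. They are inequivalent, since the only unary cell with source $u$ is the identity. Thus $\A$ is not malleable.

Consequently, $\Lax(\A,\X)$ exists for every $\X$, and $\A$ is exponentiable in $\NVDbl$, but $\Span^\A$ does not exist in $\VDbl$. The role of padding is visible here. Take the padded row whose three cells have sides $(f,g)$, $(g,h)$, and $(h,h)$, with the middle one unmarked. By (B1), the middle cell may be absorbed into either neighbour, and this connects the two decompositions.
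\end{example}

\section{Skew-closed structure}\label{sec:closed}

By Example~\ref{ternary}, the isomorphism \eqref{UP} cannot hold for all $\A$. It can nevertheless be approximated universally. In this section $\A$ is an arbitrary object of $\VDbl$, and colimits are taken in the larger universe.

Both $\VDbl$ and $\NVDbl$ are categories of models of finitary essentially algebraic theories, and so are locally finitely presentable. We use three standard facts about locally presentable categories~\cite{AR94,Bir84}. Cocontinuous functors between them have right adjoints. The cocontinuous functors between two of them form a locally presentable category, with pointwise colimits. A presheaf on one of them is representable if it sends colimits to limits.

\begin{theorem}\label{universal}
For every virtual double category $\A$, there is an adjunction
\[(-)\otimes\A\dashv[\A,-]\colon\VDbl\to\NVDbl\]
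with a natural transformation $\varepsilon\colon\W\otimes\A\to\W'\times\A$ that is terminal among natural transformations from cocontinuous functors to $(-)'\times\A$. These data are functorial in $\A$, and have the following properties.
\begin{enumerate}
\item For every $\X$, the objects, tight morphisms, and loose morphisms of $[\A,\X]$ are the functors $\A\to\X$, transformations, and modules.
\item For small $\A$, $\varepsilon$ is invertible if and only if $\A$ is pliable. In this case $[\A,\X]\cong\Lax(\A,\X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A natural transformation out of a cocontinuous functor $G$ is determined on finitely presentable objects. So $G\mapsto\operatorname{Nat}(G,(-)'\times\A)$ is a presheaf on the category of cocontinuous functors, and it sends colimits to limits. A representing object provides $(-)\otimes\A$ and $\varepsilon$. Functoriality in $\A$ follows from terminality. The transformation $\varepsilon$ is invertible exactly when $(-)'\times\A$ is cocontinuous, so (2) follows from Theorem~\ref{main}.

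For (1), define endofunctors $K=\F(-)\otimes\A$ and $H=(-)\ltimes\A$ of $\VDbl$. We first observe that $\varepsilon\F\colon K\to H$ is terminal among maps from cocontinuous endofunctors. Indeed, by $\F\dashv(-)'$, transformations $G\to H$ correspond to transformations $G((-)')\to(-)'\times\A$, and transformations $G\to K$ correspond to transformations $G((-)')\to(-)\otimes\A$. Moreover $G((-)')$ is cocontinuous when $G$ is, because $(-)'\dashv\Mod$.

Let $\sk\W\subseteq\W$ be obtained by discarding all non-identity cells. The functor $\sk$ is cocontinuous: its right adjoint places exactly one cell in every frame. The functor $H\sk$ is also cocontinuous. By Lemma~\ref{families}, its right adjoint sends $\X$ to the virtual double category of functors, transformations, and modules with exactly one cell in every frame.

Form the pushout $K_1$ of $K\leftarrow K\sk\to H\sk$. It is cocontinuous, and has a canonical map to $H$. By terminality, there is a map $r\colon K_1\to K$ over $H$, and $K\to K_1\to K$ is the identity. Now evaluate at any $\W$ with $\sk\W=\W$. There $K_1\W=H\W$, the map $K\W\to K_1\W$ is $\varepsilon_{\F\W}$, and the map $K_1\W\to H\W$ is the identity. So $r_\W$ is inverse to $\varepsilon_{\F\W}$, and
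\[\VDbl(\W,[\A,\X]')\cong\VDbl(K\W,\X)\cong\VDbl(\W\ltimes\A,\X).\]
Taking $\W$ to be free on an object, a tight morphism, or a loose morphism gives (1), by Lemma~\ref{families}.
\end{proof}

Arkor observed that $\ltimes$ is a left-skew monoidal structure in the sense of Szlach\'anyi~\cite{Szl12}, and that it is closed at exponentiable objects~\cite[\S6]{Ark25}. By Theorem~\ref{main} and Lemma~\ref{lifting}, the small objects at which it is closed are exactly the pliable ones. Its approximation is closed everywhere.

\begin{theorem}\label{skew}
The assignment $\V\circledast\A=\F(\V)\otimes\A$ defines a left-skew monoidal structure on the category $\VDbl$, whose unit is the terminal object. We have $(-)\circledast\A\dashv[\A,-]'$ for every $\A$, and $\V\circledast\A\cong\V\ltimes\A$ when $\A$ is pliable.
\end{theorem}

\begin{proof}
The last sentence follows from Theorem~\ref{universal}. Let $(T,\eta,\mathsf m)$ be the monad $\F(-)'$, and let $\pi_1\colon\V\circledast\A\to T\V$ and $\pi_2\colon\V\circledast\A\to\A$ be the components of $\varepsilon$. For a cocontinuous endofunctor $G$, we have seen that a natural family $G\V\to\V\circledast\A$ is uniquely specified by its composites with $\pi_1$ and $\pi_2$.

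Define the left unitor to be $\mathsf l=\pi_2$. Define the right unitor $\mathsf r\colon\V\to\V\circledast1$ by $\pi_1\mathsf r=\eta$. Since $(\V\circledast\W)\circledast\A$ is cocontinuous in $\V$, we may define the associator $\mathsf a\colon(\V\circledast\W)\circledast\A\to\V\circledast(\W\circledast\A)$ by
\[\pi_1\mathsf a=\mathsf m\cdot T\pi_1\cdot\pi_1,\qquad\pi_2\mathsf a=\pi_2\circledast1.\]
It is natural in $\W$ and $\A$ by uniqueness.

The axioms $\mathsf l\mathsf r=1$ and $\mathsf l\mathsf a=\mathsf l\circledast1$ hold by definition. The remaining three are
\[\mathsf a\mathsf a=(1\circledast\mathsf a)\,\mathsf a\,(\mathsf a\circledast1),\qquad\mathsf a\mathsf r=1\circledast\mathsf r,\qquad(1\circledast\mathsf l)\,\mathsf a\,(\mathsf r\circledast1)=1.\]
In each, the domain is cocontinuous in the first variable, so it suffices to compose with the projections. After composing with $\pi_1$, they follow from the associativity law and the two unit laws of $T$ respectively. After composing with $\pi_2$, both sides become $\mathsf a((\pi_2\circledast1)\circledast1)$, $\mathsf r\pi_2$, and $\pi_2$ respectively, by naturality.
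\end{proof}

\begin{remark}
Two questions are not answered here. First, when $\A$ is not pliable, each multimodulation determines a cell of $[\A,\X]$ by restriction along $\varepsilon$, but we have no explicit description of all the cells. Second, we have not studied when $\Lax(\A,\X)$ admits composites of loose morphisms. Sufficient conditions are given by Par\'e~\cite{Par13} for pseudo double categories, and by Thompson and Carlson~\cite{TC26} for exponentiable $\A$.
\end{remark}

\end{document}
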